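\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\sffamily Proximal Point Iterations in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}
\newcommand{\scal}[2]{({#1}\mid{#2})}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\rm\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
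Moreau's proximity operator extends to Banach spaces in two ways,
through the squared norm or through its Bregman distance. We determine
the spaces in which the corresponding proximal point algorithms always
converge weakly. The first one does so if and only if the space is
finite-dimensional or hilbertian; in every other Banach space its
iterates can escape to infinity. In a uniformly convex and uniformly
smooth space, the second one does so if and only if the dual space has
Kalton's property~(L). In particular, both algorithms fail in
$L^p[0,1]$ for $1<p<+\infty$, $p\neq2$.
\end{abstract}

\section{Introduction}

In what follows, $(\XX,\|\cdot\|)$ is a nonzero real Banach space,
$(\XX^*,\|\cdot\|_*)$ is its dual, and $\pair{\cdot}{\cdot}$ is the
duality pairing. We set $q=\|\cdot\|^2/2$, so that $J=\partial q$ is
the duality mapping, and we call $\XX$ a Hilbert space only when its
given norm derives from a scalar product. We write $d_C$ for the
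distance to a set $C$ and $\Gamma_0(\XX)$ for the set of proper lower
semicontinuous convex functions on $\XX$. A sequence
$(\gamma_n)_{n\in\NN}$ in $]0,+\infty[$ such that
$\sum_{n\in\NN}\gamma_n=+\infty$ is fixed once and for all; the case
$\gamma_n\equiv1$ is typical. A \emph{proximal sequence} of
$\varphi\in\Gamma_0(\XX)$ is a sequence in $\XX$ such that
\begin{equation}
\label{e:aprox}
(\forall n\in\NN)\quad x_{n+1}\in
\underset{y\in\XX}{\operatorname{Argmin}}
\big(\gamma_n\varphi(y)+q(x_n-y)\big).
\end{equation}
If $\XX$ is reflexive and strictly convex, exactly one such sequence
starts from each $x_0\in\XX$.

The use of proximity operators in optimization rests on the following
theorem of Martinet and of Br\'ezis and Lions.

\begin{proposition}[\cite{Brez78,Mart70}]
\label{p:1}
Let $\XX$ be a Hilbert space and let $\varphi\in\Gamma_0(\XX)$ have a
minimizer. Then every proximal sequence of $\varphi$ converges weakly
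to a minimizer of $\varphi$.
\end{proposition}

When $\XX$ is uniformly convex and uniformly smooth, there is a second
way to write this algorithm. The Bregman distance of $q$ is
$D(y,x)=q(y)-\pair{y}{Jx}+q(x)$, and a \emph{$D$-proximal sequence} of
$\varphi$ is defined by
\begin{equation}
\label{e:bprox}
(\forall n\in\NN)\quad x_{n+1}=
\underset{y\in\XX}{\operatorname{argmin}}
\big(\gamma_n\varphi(y)+D(y,x_n)\big).
\end{equation}
In the notation of Combettes and Reyes \cite{Comb13}, \eqref{e:aprox}
iterates the anisotropic proximity operators
$\operatorname{aprox}^q_{\gamma_n\varphi}$ and \eqref{e:bprox} iterates
the $D$-proximity operators $\operatorname{bprox}^q_{\gamma_n\varphi}$.
These authors proved that Moreau's decomposition survives in the form
$x=\operatorname{aprox}^q_\varphi x+
J^{-1}(\operatorname{bprox}^{q^*}_{\varphi^*}(Jx))$.
This raises the question of whether Proposition~\ref{p:1} survives too.

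For \eqref{e:bprox}, the standard answer is obtained by taking
$A=\partial\varphi$ in the next result (see also \cite{Albe97,Baus03}).

\begin{proposition}[\cite{Kami04}]
\label{p:2}
Let $\XX$ be uniformly convex and uniformly smooth, and assume that $J$
is weakly sequentially continuous and that $\inf_n\gamma_n>0$. Let
$A\colon\XX\to2^{\XX^*}$ be a maximally monotone operator which has a
zero. Then every sequence such that
\begin{equation}
\label{e:res}
(\forall n\in\NN)\quad x_{n+1}=(J+\gamma_nA)^{-1}Jx_n
\end{equation}
converges weakly to a zero of $A$.
\end{proposition}

The assumption on $J$ rules out both $\ell^p$ and $L^p[0,1]$ for
$p\neq2$. To our knowledge, it has remained open whether it can be
dropped.

Less is known about \eqref{e:aprox}, although it is the scheme used to
construct gradient flows \cite{Ambr08}. The hilbertian proof is based
on nonexpansiveness, which is lost both for projectors \cite{Phel57}
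and for gradient flows \cite{Ohta12}; in uniformly convex spaces, one
retains uniform continuity on bounded sets \cite{Baca18}. In finite
dimensions, convergence of anisotropic proximal iterations along
subsequences is studied in \cite{Laud23}, for general monotone
operators. Euclidean proximal sequences are self-contracted, and
therefore have finite length when they are bounded
\cite{Dani15,Mans91}. Bounded self-contracted curves have finite length
for every norm on $\RR^d$ \cite{Step17}, but self-contractedness itself
is not available for non-Euclidean descent \cite{Ohta17}.

Our aim is to answer the question for both iterations by necessary and
sufficient conditions. We show that Proposition~\ref{p:1} is true for
every norm in finite dimensions and false for \emph{every}
non-hilbertian Banach space of infinite dimension
(Theorem~\ref{t:1}). We also show that the assumption on $J$ in
Proposition~\ref{p:2} cannot be dropped, and we identify the condition
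that must replace it (Theorem~\ref{t:2}). Section~\ref{sec:2} contains
a length estimate and two constructions of divergent sequences. The
characterizations and their consequences are in Section~\ref{sec:3}.

\section{Proximal sequences in Banach spaces}
\label{sec:2}

Euclidean scalar products and norms are denoted by
$\scal{\cdot}{\cdot}$ and $|\cdot|$. Three classical results from the
geometry of normed spaces will be needed.

\begin{lemma}[James \cite{Jame47}]
\label{l:james}
Assume that $\dim\XX\geq3$ and that, for every nonzero $e\in\XX$, there
is a closed vector hyperplane $H$ such that
\begin{equation}
\label{e:james}
(\forall h\in H)(\forall s\in\RR)\quad\|h\|\leq\|h+se\|.
\end{equation}
Then $\XX$ is a Hilbert space.
\end{lemma}

\begin{lemma}[Dvoretzky, Milman; see \cite{Milm86}]
\label{l:dm}
Let $n\geq1$ and $\eps>0$.
\begin{enumerate}
\item\label{l:dmi}
For every infinite-dimensional Banach space $Y$, there is a linear map
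$T\colon\RR^n\to Y$ such that $|g|\leq\|Tg\|\leq(1+\eps)|g|$ for every
$g\in\RR^n$.
\item\label{l:dmii}
For $m$ large enough, every $1$-Lipschitz function on the unit sphere
of $\RR^m$ has oscillation at most $\eps$ on the unit sphere of some
$n$-dimensional subspace.
\end{enumerate}
\end{lemma}

\begin{lemma}[Go\l\c{a}b; see \cite{Thom96}]
\label{l:golab}
The unit circle of a normed plane has length at most $8$ in the norm of
that plane.
\end{lemma}

\subsection{A length estimate in finite dimensions}

The following notion describes a proximal sequence as seen from an
auxiliary Euclidean norm.

\begin{definition}
\label{d:chain}
Let $c\in\left]0,1\right]$. Points $x_0,\ldots,x_m$ in a Euclidean
space form a \emph{$c$-chain} with target $z$ and weights
$\ell_0,\ldots,\ell_{m-1}$ if, for every $k<m$, we have
$|x_{k+1}-x_k|\leq\ell_k$ and there is a vector $u_k$ such that
$|u_k|\leq1$ and
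\begin{equation}
\label{e:chain}
(\forall y\in C_{k+1})\quad\scal{x_k-y}{u_k}\geq c\ell_k,
\qquad\text{where}\quad
C_j=\operatorname{conv}\{x_j,\ldots,x_m,z\}.
\end{equation}
\end{definition}

The concluding argument of the next proof, with a finite net of
directions, follows the approach of \cite{Dani15,Mans91}.

\begin{proposition}
\label{p:length}
For every $d\in\NN$ and $c\in\left]0,1\right]$, there is a constant
$\kappa(d,c)\geq1$ such that every $c$-chain in dimension $d$ satisfies
$\sum_{k<m}\ell_k\leq\kappa(d,c)|x_0-z|$.
\end{proposition}
\begin{proof}
We argue by induction on $d$. If $d=0$, all the weights vanish. Now let
$d\geq1$.

\emph{Step 1: There is $M=M(d,c)$ such that
$\max_k|x_k-z|\leq M|x_0-z|$.}
We may assume that $z=0$. Then $c\ell_k\leq|x_k|$, so that
$|x_{k+1}|\leq(2/c)|x_k|$, and we may also assume that $x_0\neq0$. Set
$\eta=1/(4\kappa(d-1,c/2))$, let $P$ be such that any $P$ unit vectors
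include two at distance at most $\eta$, and set $M=(6/c)^P$.

Suppose that $\max_k|x_k|>M|x_0|$. For $1\leq j\leq P$, consider the
first point of the chain whose norm is at least $(6/c)^j|x_0|$. The
norms of these $P$ points grow by a factor of at least $3$ each time,
and two of the points have directions within $\eta$ of each other.
After truncating and rescaling the chain, we can therefore assume that
\begin{equation}
|x_0|=1,\quad|x_m|\geq3,\quad\text{and}\quad|x_0-e|\leq\eta,
\quad\text{where}\quad e=x_m/|x_m|.
\end{equation}
Let $\Pi$ be the orthogonal projector onto $\{e\}^\bot$, set
$t_k=\sum_{j<k}\ell_j$, and let $r\leq m$ be the first index such that
$t_r\geq1/4$. Fix $k<r$. Then $|x_k-e|\leq1/2$, and the two points
$(\scal{x_k}{e}\pm1/2)e$ lie in $[0,x_m]\subset C_{k+1}$. Using them in
\eqref{e:chain}, we get
\begin{equation}
h_k:=\scal{\Pi x_k}{u_k}-c\ell_k\geq|\scal{e}{u_k}|/2.
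\end{equation}
Hence, for $k<j\leq r$, \eqref{e:chain} with $y=x_j$ gives
\begin{equation}
\scal{\Pi x_j}{u_k}\leq h_k+|\scal{e}{u_k}|(t_j-t_k)
\leq h_k\exp\big(2(t_j-t_k)\big).
\end{equation}
Now set $\lambda_j=\exp(-2t_j)$, $x_j'=\lambda_j\Pi x_j$, and
$\ell_j'=2\lambda_j\ell_j$. The last two inequalities yield
\begin{equation}
(\forall y\in\{x'_{k+1},\ldots,x'_r,0\})\quad
\scal{y}{\Pi u_k}\leq\lambda_kh_k
=\scal{x_k'}{\Pi u_k}-(c/2)\ell_k'.
\end{equation}
Since $|\Pi x_k|\leq1/2$, we also have
$|x'_{k+1}-x'_k|\leq\lambda_{k+1}\ell_k+(\lambda_k-\lambda_{k+1})/2
\leq\ell_k'$. Thus $x_0',\ldots,x_r'$ is a $(c/2)$-chain in
$\{e\}^\bot$ with target $0$. The induction hypothesis gives
$\sum_{k<r}\ell_k'\leq\kappa(d-1,c/2)\eta=1/4$. This is impossible,
because $\sum_{k<r}\ell_k'\geq2\exp(-1/2)t_r>1/4$.

\emph{Step 2: The length.}
Return to an arbitrary $c$-chain, and set $x_{m+1}=z$ and
$C_{m+1}=\{z\}$. If $k<j\leq m$ and $y\in C_j$, then $x_k,\ldots,x_j$
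is a $c$-chain with target $y$. Step~1 therefore implies that
\begin{equation}
\label{e:chord}
(\forall y\in C_j)\quad|x_j-x_k|\leq(M+1)|y-x_k|,
\end{equation}
and this is trivially true for $j=m+1$. Fix $k<m$ such that $\ell_k>0$
and, for $k<j\leq m+1$, set $v_j=x_j-x_k$. Note that
$|v_j|\geq c\ell_k$. Let $w$ be in the convex hull of the vectors
$v_j/|v_j|$. By Carath\'eodory's theorem,
$w=\sum_{i=0}^da_iv_{j_i}$, where $j_0\leq\cdots\leq j_d$, $a_i\geq0$,
and $\sum_ia_i|v_{j_i}|=1$. Set $w_i=\sum_{l\geq i}a_lv_{j_l}$. By
\eqref{e:chord}, $a_i|v_{j_i}|\leq(M+1)|w_i|$, and hence
$|w_{i+1}|\leq(M+2)|w_i|$. Summing over $i$, we obtain
$|w|\geq\sigma:=(M+2)^{-d-1}$.

By separation, some unit vector $b$ satisfies
$\scal{x_k-x_j}{b}\geq\sigma|x_k-x_j|$ for every $j>k$. Hence, if $W$
is a fixed finite $(\sigma/2)$-net of the unit sphere, some $b_k\in W$
satisfies
\begin{equation}
(\forall j\in\{k+1,\ldots,m+1\})\quad
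\scal{x_k-x_j}{b_k}\geq\sigma c\ell_k/2.
\end{equation}
We telescope these inequalities along the indices $k$ which share the
same $b_k$, ending at $x_{m+1}=z$. By Step~1, the corresponding weights
add up to at most $2M|x_0-z|/(\sigma c)$. We can thus take
$\kappa(d,c)=2M(\operatorname{card}W)/(\sigma c)$.
\end{proof}

\subsection{Divergent proximal sequences}

In this subsection, $\XX$ is infinite-dimensional and is not a Hilbert
space. By Lemma~\ref{l:james}, there is a unit vector $e$ for which no
closed vector hyperplane satisfies \eqref{e:james}. We fix
$e^*\in\XX^*$ such that $\|e^*\|_*=\pair{e}{e^*}=1$, and we set
$Y=\ker e^*$ and $\rho=d_{\RR e}$. For $y\in Y$, let $\omega(y)$ be the
least minimizer of $s\mapsto\|y+se\|$. The function $\omega$ is
positively homogeneous, and the set of all minimizers is
$[\omega(y),-\omega(-y)]\subset[-\rho(y),\rho(y)]$. In particular,
\begin{equation}
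\label{e:equiv}
(\forall x\in\XX)\quad\|x\|\leq2\rho(x)+|\pair{x}{e^*}|.
\end{equation}
We shall construct sequences which converge modulo $\RR e$ and whose
steps are shortest in their classes modulo $\RR e$. Since $\omega$ is
not additive, such steps can accumulate a drift along $e$.

\begin{definition}
Given a seminorm $R$ on a vector space, write $v\prec w$ if
$R(v-tw)<R(v)$ for some $t>0$. A finite or infinite sequence
$(v_1,v_2,\ldots)$ is \emph{acute} if $R(v_i)>0$ for every $i$ and
$v_i\prec v_{i+1}+\cdots+v_j$ whenever $i<j$. A sequence in $\XX$ is
\emph{admissible} if it is acute for $\rho$ and $\rho(v_i)=\|v_i\|$ for
every $i$.
\end{definition}

The relation $v\prec w$ says that the directional derivative
$R'(v;-w)$ is strictly negative. Hence, if $R(v)>0$, the set
$\{w\mid v\prec w\}$ is an $R$-open convex cone which contains $v$, and
it is unchanged when $v$ is multiplied by a positive number. Nonzero
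multiples of an admissible sequence are admissible.

\begin{proposition}
\label{p:block}
For every $\eps>0$, there is an admissible sequence $(v_1,\ldots,v_l)$
whose partial sums $z_j=v_1+\cdots+v_j$ satisfy
\begin{equation}
(\forall j\in\{1,\ldots,l\})\quad\rho(z_j)\leq\eps\quad\text{and}\quad
|\pair{z_j}{e^*}|\leq\pair{z_l}{e^*}=1.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: There are $y_1,\ldots,y_r$ in $Y$ such that}
\begin{equation}
\label{e:defect}
\sum_{i=1}^ry_i=0\quad\text{and}\quad\sum_{i=1}^r\omega(y_i)>0.
\end{equation}
Suppose not. For $y\in Y$, let $\theta(y)$ be the supremum of
$\sum_i\omega(y_i)$ over all finite decompositions $y=\sum_iy_i$ in
$Y$. Then $\omega(y)\leq\theta(y)\leq-\omega(-y)$ and $-\theta$ is
sublinear. The Hahn--Banach theorem provides a linear form
$\alpha\geq\theta$ on $Y$, and hence
$\omega(y)\leq\alpha(y)=-\alpha(-y)\leq-\omega(-y)$. Thus $\alpha$ is
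continuous and $H=\{y+\alpha(y)e\mid y\in Y\}$ satisfies
\eqref{e:james}, contrary to the choice of $e$.

\emph{Step 2: A model space.}
Set $F=\spa\{e,y_1,\ldots,y_r\}$ and let $(f_i)_{i\geq1}$ be dense in
$F$. Let $E$ be the space of finitely supported real sequences, with
its Euclidean norm and canonical basis $(\delta_k)_{k\geq1}$. By
Lemma~\ref{l:dm}\ref{l:dmi} and $n$ successive applications of
Lemma~\ref{l:dm}\ref{l:dmii}, there is a linear map
$T_n\colon\RR^n\to Y$ such that $|g|\leq\|T_ng\|\leq(1+1/n)|g|$ and,
for every $i\leq n$, the function $g\mapsto\|f_i+T_ng\|$ has
oscillation at most $1/n$ on the unit sphere. Extend $T_n$ to $E$ by
setting $T_n\delta_k=0$ for $k>n$. After a diagonal extraction,
$N(x,t)=\lim\|x+tT_n\delta_1\|$ exists on $F\times\RR$. By density and
homogeneity,
\begin{equation}
(\forall x\in F)(\forall g\in E)\quad\|x+T_ng\|\to N(x,|g|).
\end{equation}
Thus $N$ is a seminorm which is even in $t$, with $N(x,0)=\|x\|$ and
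$N(0,t)=|t|$. By convexity, $N(x,t)\geq\max\{\|x\|,|t|\}$. Let $R(x,t)$
be the minimum of $s\mapsto N(x+se,t)$ and let $\Omega(x,t)$ be its
least minimizer. Then $R$ is a seminorm which is even in $t$, with
$R(x,0)=\rho(x)$ and $R(x,t)\geq R(0,t)=|t|$. The functions
$s\mapsto\|y+se+T_ng\|$ are $1$-Lipschitz and coercive uniformly in
$n$. Therefore, for $y\in F\cap Y$ and $g\in E$,
\begin{equation}
\label{e:transfer}
\rho(y+T_ng)\to R(y,|g|)\quad\text{and}\quad
\liminf\omega(y+T_ng)\geq\Omega(y,|g|).
\end{equation}
Let $\bar t_i$ be the largest $t\geq0$ such that $R(y_i,t)=\rho(y_i)$.
If $s$ is a cluster point of $\Omega(y_i,t)$ as $t\downarrow\bar t_i$,
then $\|y_i+se\|\leq N(y_i+se,\bar t_i)=\rho(y_i)$, and so
$s\geq\omega(y_i)$. In view of \eqref{e:defect}, we can fix numbers
$t_i>\bar t_i$ such that
\begin{equation}
\mu:=\sum_{i=1}^r\Omega(y_i,t_i)>0.
\end{equation}

\emph{Step 3: Two acute sequences in the model.}
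Set $\beta=2\sum_{i=1}^r\rho(y_i)$. We claim that, for a sufficiently
large $\lambda>\max\{3\beta,t_1,\ldots,t_r\}$, relative to $R$ and for
every $i$,
\begin{equation}
\label{e:acute}
\big[\,\rho(z)\leq\beta\;\text{and}\;\tau\geq\lambda/2\,\big]
\quad\Rightarrow\quad
\big[\,(y_i,t_i)\prec(z,\tau)\;\text{and}\;
(y_i,\lambda)\prec(z,\tau)\,\big].
\end{equation}
Indeed, $R(y_i,0)<R(y_i,t_i)$ gives $(y_i,t_i)\prec(0,1)$, and the
first relation follows by openness. The second one holds because
\begin{equation}
R\big((y_i,\lambda)-(\lambda/\tau)(z,\tau)\big)
=\rho(y_i-\lambda z/\tau)\leq3\beta<\lambda\leq R(y_i,\lambda).
\end{equation}
Equip $F\times E$ with the seminorm $\widetilde R(x,g)=R(x,|g|)$. If
$|g|=1$ and $t>0$, then $|tg-sh|=t-s\scal{g}{h}+o(s)$ as
$s\downarrow0$. Consequently,
\begin{equation}
\label{e:lift}
(y,t)\prec\big(z,\scal{g}{h}\big)\quad\Rightarrow\quad
(y,tg)\prec(z,h).
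\end{equation}
Extend $(y_k,t_k)$ to all $k\geq1$ with period $r$, and set
\begin{equation}
g_k=(\delta_k+\delta_{k+1})/\sqrt2,\quad a_k=(y_k,t_kg_k),
\quad\text{and}\quad b_k=(y_k,\lambda g_k).
\end{equation}
Let $m$ be a multiple of $r$ and consider the two sequences
\begin{equation}
\label{e:two}
(b_1,a_1,b_2,a_2,\ldots,b_m,a_m)\quad\text{and}\quad
(b_1,b_2,\ldots,b_m).
\end{equation}
Let $(z,h)$ be a sum of consecutive terms of either one. Since
$\sum_{i=1}^ry_i=0$, we have $\rho(z)\leq\beta$. Moreover,
$h=\sum_{k\leq m}c_kg_k$ with $0\leq c_k\leq2\lambda$, so that
$|h|\leq2\lambda\sqrt{2m}$ and $\widetilde R(z,h)<4\lambda\sqrt m$. If
the sum contains $b_{k+1}$, then $\scal{g_k}{h}\geq\lambda/2$, and
\eqref{e:acute} and \eqref{e:lift} give $a_k\prec(z,h)$ and
$b_k\prec(z,h)$. Finally, $b_k\prec a_k$, since
$\widetilde R(b_k-a_k)=\lambda-t_k<\widetilde R(b_k)$. Both sequences
in \eqref{e:two} are therefore acute.

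\emph{Step 4: Return to $\XX$.}
Map the sequences \eqref{e:two} into $Y$ by $(y,g)\mapsto y+T_ng$.
Their acuteness amounts to finitely many strict inequalities. Hence, by
\eqref{e:transfer}, for $n$ large the two images are acute for $\rho$,
their partial sums have seminorm less than $4\lambda\sqrt m$, and
\begin{equation}
\sum_{k=1}^m\omega(y_k+t_kT_ng_k)>m\mu/(2r).
\end{equation}
Replace each term $y$ of these images by $y+\omega(y)e$. We obtain two
admissible sequences, and the values of $e^*$ at their total sums
differ by more than $m\mu/(2r)$. One of them thus has a partial sum at
which $|e^*|>m\mu/(4r)$. Truncate that sequence at a partial sum $z$
which maximizes $|e^*|$ and divide it by $\pair{z}{e^*}$. The partial
sums of the resulting sequence satisfy
$\rho(z_j)\leq16r\lambda/(\mu\sqrt m)$. Since $r$, $\lambda$, and $\mu$
do not depend on $m$, it remains to take $m$ large.
\end{proof}

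Next, we join such blocks into an infinite polygonal line and realize
it as a trajectory of a convex function (for the realization of smooth
Euclidean curves, see \cite{Dura18}).

\begin{proposition}
\label{p:diverge}
For each of the following properties, there are a $1$-Lipschitz convex
function $\varphi\colon\XX\to\RR$ which has a minimizer and a proximal
sequence $(x_n)_{n\in\NN}$ of $\varphi$ for which that property holds.
\begin{enumerate}
\item\label{p:divi}
$\pair{x_n}{e^*}\to+\infty$.
\item\label{p:divii}
$\varphi$ is coercive and $(\pair{x_n}{e^*})_{n\in\NN}$ does not
converge.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $s_k=1$ in case \ref{p:divi} and $s_k=(-1)^k$ in case
\ref{p:divii}.

\emph{Step 1: The polygonal line.}
We build an admissible sequence $(v_j)_{j\geq1}$, with partial sums
$z_j$ and $z_0=0$, together with nested closed $\rho$-balls
$(B_k)_{k\geq1}$. Start with $B_0=\XX$ and any $v_1$ such that
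$\rho(v_1)=\|v_1\|>0$. At stage $k\geq1$, we are given an admissible
sequence $(v_1,\ldots,v_l)$ with $z_l$ in the $\rho$-interior of
$B_{k-1}$. By openness, there is a closed $\rho$-ball
$B_k\subset B_{k-1}$ with center $z_l$ and radius
$\eta_k\in\left]0,2^{-k}\right]$ such that
\begin{equation}
\label{e:ball}
(\forall x\in B_k)(\forall i\in\{1,\ldots,l-1\})\quad v_i\prec x-z_i.
\end{equation}
Set $\eps=5^{-9}\eta_k$ and let $(u_1,\ldots,u_m)$ be $s_k$ times the
sequence given by Proposition~\ref{p:block}. Lemma~\ref{l:golab},
applied in $\XX/\RR e$, provides vectors
$w_0=v_l/\|v_l\|,w_1,\ldots,w_8=u_1/\|u_1\|$ such that
$\|w_i\|=\rho(w_i)=1$ and $\rho(w_i-w_{i-1})\leq1/2$. We append the
terms
\begin{equation}
5^8\eps w_1,\;5^7\eps w_2,\;\ldots,\;5\eps w_8,\;u_1,\;\ldots,\;u_m.
\end{equation}
A sum of consecutive new terms which starts with $5^{9-i}\eps w_i$ has
the form $5^{9-i}\eps(w_i+x)$ with $\rho(x)<1/4$. Since
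$\rho(w_{i-1}-w_i-x)<1$, we have $w_{i-1}\prec w_i+x$. The case $i=1$
also shows that the new points $z_j$ lie in the $\rho$-interior of
$B_k$. In addition, $w_8\prec u_1+\cdots+u_j$ for every $j\leq m$,
because $\{w\mid u_1\prec w\}$ is a convex cone containing $u_1$. With
\eqref{e:ball}, this proves that the extended sequence is admissible.

Since $\XX/\RR e$ is complete, there is a point
$z_\infty\in\bigcap_kB_k$. We have
\begin{equation}
\label{e:limit}
\rho(z_i-z_\infty)\to0\quad\text{and}\quad
v_j\prec z_i-z_j\quad\text{for}\quad1\leq j<i\leq\infty.
\end{equation}
The first eight terms added at stage $k$ have total norm at most
$2^{-k}$. Hence, during that stage, $\pair{z_j}{e^*}$ stays within $2$
of its initial value, and its net change is within $2^{-k}$ of $s_k$.
In case \ref{p:divi}, it follows that $\pair{z_j}{e^*}\to+\infty$. In
case \ref{p:divii}, $(\pair{z_j}{e^*})_{j\in\NN}$ is bounded and
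divergent, and $(z_j)_{j\in\NN}$ is bounded by \eqref{e:equiv}.

\emph{Step 2: The function.}
Set $\ell_j=\|v_j\|=\rho(v_j)$. By the Hahn--Banach theorem, there is
$v_j^*\in\XX^*$ such that $|v_j^*|\leq\rho$ and
$\pair{v_j}{v_j^*}=\ell_j$. Then $\|v_j^*\|_*=1$, and $v_j\prec w$
implies $\pair{w}{v_j^*}>0$. Thus, by \eqref{e:limit},
\begin{equation}
\mu_j:=\inf_{j<i\leq\infty}\pair{z_i-z_j}{v_j^*}>0.
\end{equation}
Split $\NN$ into consecutive finite intervals $I_1,I_2,\ldots$ and set
$\eps_j=\ell_j/\sum_{n\in I_j}\gamma_n$. As $\sum_n\gamma_n=+\infty$,
these intervals can be chosen recursively so long that $\eps_j\leq1$
and, for $j\geq2$,
\begin{equation}
\eps_j\ell_j\leq2^{-j}\min_{1\leq i<j}\eps_i\mu_i\quad\text{and}\quad
\eps_j\max_{0\leq i<j}\|z_i-z_{j-1}\|\leq\eps_{j-1}\ell_{j-1}.
\end{equation}
Set $\alpha_j=\sum_{i>j}\eps_i\ell_i$ and
\begin{equation}
\psi_j\colon x\mapsto\alpha_j-\eps_j\pair{x-z_j}{v_j^*},\qquad
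\varphi=\max\Big\{0,\sup_{j\geq1}\psi_j\Big\}.
\end{equation}
We have $\psi_j(z_j)=\alpha_j$ and $\psi_j(z_{j-1})=\alpha_{j-1}$. If
$j<i\leq\infty$, then $\psi_j(z_i)\leq\alpha_j-\eps_j\mu_j\leq0$. If
$i\leq j-2$, then
$\psi_j(z_i)\leq\alpha_{j-1}+\eps_{j-1}\ell_{j-1}=\alpha_{j-2}
\leq\alpha_i$. Hence $\varphi$ is a $1$-Lipschitz convex function such
that $\varphi(z_\infty)=0=\min\varphi$ and $\varphi(z_i)=\alpha_i$ for
every $i\in\NN$. In case \ref{p:divii}, we replace $\varphi$ by the
coercive function
$\max\{\varphi,\|\cdot\|-\sup_{i\leq\infty}\|z_i\|\}$, which has the
same properties. By convexity, $\varphi$ coincides on $[z_{j-1},z_j]$
with its affine minorant $\psi_j$. Therefore
\begin{equation}
\label{e:sub}
(\forall x\in[z_{j-1},z_j])\quad-\eps_jv_j^*\in\partial\varphi(x).
\end{equation}
Finally, set $x_0=0$ and $x_{n+1}=x_n+\gamma_n\eps_jv_j/\ell_j$ for
$n\in I_j$. This sequence runs along the polygonal line and visits all
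its vertices. For $n\in I_j$, we have
$\gamma_n\eps_jv_j^*\in\partial q(x_{n+1}-x_n)$, and \eqref{e:sub}
yields $0\in\gamma_n\partial\varphi(x_{n+1})+\partial q(x_{n+1}-x_n)$.
This implies \eqref{e:aprox}.
\end{proof}

\subsection{$D$-proximal sequences}

In this subsection, $\XX$ is uniformly convex and uniformly smooth.
Then $q$ and $q^*=\|\cdot\|_*^2/2$ are uniformly convex on bounded
sets, and $J=\nabla q$ and $J^{-1}=\nabla q^*$ are uniformly continuous
on bounded sets \cite[Section~3.7]{Zali02}. By
\cite[Proposition~2.6]{Comb13}, \eqref{e:bprox} is well defined and
equivalent to
\begin{equation}
\label{e:incl}
(\forall n\in\NN)\quad
Jx_n-Jx_{n+1}\in\gamma_n\partial\varphi(x_{n+1}).
\end{equation}
The first assertion of the next lemma is well known
\cite{Albe97,Baus03}.

\begin{lemma}
\label{l:basic}
Let $z$ be a minimizer of $\varphi\in\Gamma_0(\XX)$ and let
$(x_n)_{n\in\NN}$ be a $D$-proximal sequence of $\varphi$.
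\begin{enumerate}
\item\label{l:bi}
$(D(z,x_n))_{n\in\NN}$ is nonincreasing, $(x_n)_{n\in\NN}$ is bounded,
and its weak sequential cluster points minimize $\varphi$.
\item\label{l:bii}
If $\varphi$ is sublinear and nonnegative, then
$0\leq q(x_m)-q(x_n)\leq D(z,x_m)$ whenever $m\leq n$.
\item\label{l:biii}
For every $n\in\NN$ and $\eps>0$, there is $\eta>0$ such that, for
every $\eta$-Lipschitz convex function $\psi\colon\XX\to\RR$, the
$D$-proximal sequence $(x_k')_{k\in\NN}$ of $\varphi+\psi$ starting
from $x_0$ satisfies $\|x_n'-x_n\|\leq\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
The definition of $D$ and \eqref{e:incl} give
\begin{align}
D(z,x_n)-D(z,x_{n+1})
&=D(x_{n+1},x_n)+\pair{x_{n+1}-z}{Jx_n-Jx_{n+1}}\label{e:three}\\
&\geq D(x_{n+1},x_n)+\gamma_n\big(\varphi(x_{n+1})-\varphi(z)\big).
\label{e:fejer}
\end{align}

\ref{l:bi}: Monotonicity follows from \eqref{e:fejer}, and boundedness
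from $D(z,x)\geq(\|x\|-\|z\|)^2/2$. Since $(\varphi(x_n))_{n\in\NN}$ is
nonincreasing and $\sum_n\gamma_n=+\infty$, summing \eqref{e:fejer}
shows that $\varphi(x_n)\to\varphi(z)$. We conclude by weak lower
semicontinuity.

\ref{l:bii}: Here $\varphi(z)=\varphi(0)=0$, and
$\pair{x}{x^*}=\varphi(x)$ for $x^*\in\partial\varphi(x)$. Hence
\eqref{e:fejer} is an equality when $z$ is replaced by $0$. Since
$D(0,\cdot)=q$, we obtain
$0\leq q(x_n)-q(x_{n+1})\leq D(z,x_n)-D(z,x_{n+1})$, and it remains to
sum.

\ref{l:biii}: Set $S_k=(J+\gamma_k\partial\varphi)^{-1}$. If $x=S_kx^*$
and $y=S_ky^*$, then $\pair{x-y}{Jx-Jy}\leq\pair{x-y}{x^*-y^*}$. Thus
$S_k\colon\XX^*\to\XX$ is bounded on bounded sets and, by uniform
convexity, continuous. We have $x_{k+1}=S_k(Jx_k)$ and, by the sum
rule, $x'_{k+1}=S_k(Jx_k'-\gamma_ku_k)$ with $\|u_k\|_*\leq\eta$. The
claim follows by induction on $n$.
\end{proof}

We now steer a $D$-proximal sequence through a prescribed family of
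cones with almost no loss of norm. The idea of slow rotations in
successive planes comes from the hilbertian counterexamples to strong
convergence in \cite{Bail78,Gule91,Hund04}.

\begin{proposition}
\label{p:steer}
Let $(w_k)_{k\in\NN}$ be linearly independent in $\XX^*$ and set
\begin{equation}
\label{e:cones}
W_k=\spa\{w_0,\ldots,w_k\},\quad\XX_k=\bigcap_{j<k}\ker w_j,\quad
C_k=\{x\in\XX_k\mid\pair{x}{w_k}\geq0\},
\end{equation}
where $\XX_0=\XX$. Let $x_0\in C_0$ be a unit vector and let $\eps>0$.
Then there are a Lipschitz sublinear function $\varphi\geq0$, a
subsequence $(x_{n_k})_{k\in\NN}$ of its $D$-proximal sequence starting
from $x_0$, and points $p_k\in C_k$ such that
\begin{equation}
(\forall k\in\NN)\quad Jp_k\in Jx_0+W_k,\quad
1-2\eps\leq\|p_k\|^2\leq1,\quad\|x_{n_k}-p_k\|\leq\eps.
\end{equation}
\end{proposition}
\begin{proof}
For $\theta\in[-\pi/2,\pi/2]$, let $C_k(\theta)$ be the set of points
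$x\in\XX_k$ such that $(\pair{x}{w_k},\pair{x}{w_{k+1}})$ lies in the
closed planar sector with polar angles in $[\theta,\pi/2]$. These
convex cones decrease from $C_k(-\pi/2)=C_k$ to $C_k(\pi/2)=C_{k+1}$.
By linear independence, the map
$\XX_k\to\RR^2\colon x\mapsto(\pair{x}{w_k},\pair{x}{w_{k+1}})$ has a
linear right inverse. Hence there is a constant $\beta_k$ such that,
for $\theta<\theta'$, every $x\in C_k(\theta)$ with $\|x\|\leq1$ is
within $\beta_k(\theta'-\theta)$ of a point of $C_k(\theta')$. On the
other hand, $D(z,x)\leq\pair{z-x}{Jz-Jx}=o(\|z-x\|)$, uniformly for
$\|x\|\leq1$.

For each $k$, divide $[-\pi/2,\pi/2]$ into sufficiently many equal
parts. This produces cones $K_0\supset K_1\supset\cdots$, indices
$0=i_0<i_1<\cdots$ with $K_{i_k}=C_k$, and numbers $\sigma_i>0$ with
$\sum_i\sigma_i\leq\eps/2$ such that
\begin{equation}
\label{e:zeno}
(\forall i\in\NN)(\forall x\in K_i)\quad\|x\|\leq1\quad\Rightarrow\quad
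(\exists\,z\in K_{i+1})\;\;D(z,x)\leq\sigma_i.
\end{equation}
Each $K_i$ is the zero set of a $1$-Lipschitz function $\psi_i$ which
is the maximum of $0$ and of finitely many linear forms, and these
forms can be taken in $W_k$ whenever $i\leq i_k$.

Let $\varphi_i=\sum_{j\leq i}\eps_j\psi_j$, where $\eps_0=1$ and the
other coefficients $\eps_j>0$ are to be chosen. The set of minimizers
of $\varphi_i$ is $K_i$. Let $(x_n^i)_{n\in\NN}$ be the $D$-proximal
sequence of $\varphi_i$ starting from $x_0$. If $i\leq i_k$, then
\eqref{e:incl} yields $Jx_n^i\in Jx_0+W_k$, so that this bounded
sequence is relatively compact. If $a_i$ is one of its strong cluster
points, Lemma~\ref{l:basic}\ref{l:bi} gives $a_i\in K_i$ and
$D(a_i,x_n^i)\downarrow0$. Thus $x_n^i\to a_i$ and $Ja_i\in Jx_0+W_k$.
Moreover, $a_0=x_0$ and, by Lemma~\ref{l:basic}\ref{l:bii},
$\|a_i\|\leq1$.

Suppose that $\eps_0,\ldots,\eps_i$ have been chosen. By
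Lemma~\ref{l:basic}\ref{l:biii}, there are an index $m_i$, larger than
those previously chosen, and a number $\eta_i>0$ with the following
property: for every $\eta_i$-Lipschitz convex function $\psi$, the
$m_i$th iterate for $\varphi_i+\psi$ is within $\eps$ of $a_i$. By
\eqref{e:zeno}, some $z\in K_{i+1}$ satisfies $D(z,a_i)\leq\sigma_i$.
Fix $m$ such that $q(x_m^i)-D(z,x_m^i)>q(a_i)-2\sigma_i$. By
Lemma~\ref{l:basic}\ref{l:bii}\&\ref{l:biii}, for every sufficiently
small $\eps_{i+1}>0$,
\begin{equation}
\label{e:loss}
q(a_{i+1})\geq q(x_m^{i+1})-D(z,x_m^{i+1})>q(a_i)-2\sigma_i.
\end{equation}
We choose such an $\eps_{i+1}$ with
$\eps_{i+1}\leq2^{-i-1}\min\{\eta_0,\ldots,\eta_i\}$.

Now set $\varphi=\sum_{i\in\NN}\eps_i\psi_i$. Since $\varphi-\varphi_i$
is convex and $\eta_i$-Lipschitz, the $D$-proximal sequence of
$\varphi$ satisfies $\|x_{m_i}-a_i\|\leq\eps$. By \eqref{e:loss},
$q(a_i)\geq1/2-\eps$. The conclusion holds with $p_k=a_{i_k}$ and
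$n_k=m_{i_k}$.
\end{proof}

\section{Main results}
\label{sec:3}

We first identify the spaces in which Proposition~\ref{p:1} holds for
\eqref{e:aprox}. No reflexivity, smoothness, or strict convexity is
assumed.

\begin{theorem}
\label{t:1}
The following are equivalent.
\begin{enumerate}
\item\label{t:1i}
$\XX$ is finite-dimensional or a Hilbert space.
\item\label{t:1ii}
If $\varphi\in\Gamma_0(\XX)$ has a minimizer, then every proximal
sequence of $\varphi$ converges weakly to a minimizer of $\varphi$.
\item\label{t:1iii}
If $\varphi\colon\XX\to\RR$ is convex, Lipschitz, and has a minimizer,
then every proximal sequence of $\varphi$ has a bounded subsequence.
\item\label{t:1iv}
If $\varphi\colon\XX\to\RR$ is convex, Lipschitz, coercive, and has a
minimizer, then every proximal sequence of $\varphi$ converges weakly.
\end{enumerate}
Furthermore, if $\dim\XX=d<+\infty$, the sequences in \ref{t:1ii}
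satisfy
\begin{equation}
\label{e:finite}
\sum_{n\in\NN}\|x_{n+1}-x_n\|\leq
\kappa(d,d^{-1/2})\,d_{\operatorname{Argmin}\varphi}(x_0).
\end{equation}
\end{theorem}
\begin{proof}
\ref{t:1i}$\Rightarrow$\ref{t:1ii}: In view of Proposition~\ref{p:1},
assume that $\dim\XX=d<+\infty$, and set $c=d^{-1/2}$. By John's
theorem \cite{Milm86}, there is a Euclidean norm such that
$c\|\cdot\|\leq|\cdot|\leq\|\cdot\|$. Let $z$ minimize $\varphi$, and
set $\ell_n=\|x_{n+1}-x_n\|$ and
$K_n=\{y\in\XX\mid\varphi(y)\leq\varphi(x_{n+1})\}$. The closed convex
set $K_n$ contains $z$ and every $x_j$ with $j>n$. By \eqref{e:aprox},
$d_{K_n}(x_n)=\ell_n$, so the Euclidean distance from $x_n$ to $K_n$ is
at least $c\ell_n$. By separation, every initial segment of the
sequence is a $c$-chain with target $z$ and weights $\ell_n$.
Proposition~\ref{p:length} then gives \eqref{e:finite}, and
$(x_n)_{n\in\NN}$ converges to some point $x$. By \eqref{e:aprox} and
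the sum rule, $\partial\varphi(x_{n+1})$ has an element of norm
$\ell_n/\gamma_n$. Since $\sum_n\ell_n<+\infty=\sum_n\gamma_n$, we have
$\liminf\ell_n/\gamma_n=0$, and hence $0\in\partial\varphi(x)$.

\ref{t:1ii}$\Rightarrow$\ref{t:1iii}\&\ref{t:1iv}: Clear.

\ref{t:1iii}$\Rightarrow$\ref{t:1i}:
Proposition~\ref{p:diverge}\ref{p:divi}.

\ref{t:1iv}$\Rightarrow$\ref{t:1i}:
Proposition~\ref{p:diverge}\ref{p:divii}.
\end{proof}

The same construction yields a converse to Bruck's theorem
\cite{Bruc75}, according to which the gradient flow of a function in
$\Gamma_0(\XX)$ with a minimizer converges weakly when $\XX$ is a
Hilbert space.

\begin{corollary}
Let $\XX$ be infinite-dimensional and not a Hilbert space. Then there
are a Lipschitz convex function $\varphi\colon\XX\to\RR$ which has a
minimizer and a piecewise affine Lipschitz curve
$x\colon[0,+\infty[\,\to\XX$ such that
$0\in J\dot x(t)+\partial\varphi(x(t))$ for almost every $t$ and
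$\|x(t)\|\to+\infty$.
\end{corollary}
\begin{proof}
In the proof of Proposition~\ref{p:diverge}\ref{p:divi}, travel along
each segment $[z_{j-1},z_j]$ at speed $\eps_j$. The total time is
$\sum_n\gamma_n=+\infty$. On the $j$th segment
$\eps_jv_j^*\in J\dot x(t)$, and we conclude by \eqref{e:sub}.
\end{proof}

The answer for \eqref{e:bprox} involves a property introduced by Kalton
\cite{Kalt07} in the study of extensions of operators into spaces of
continuous functions. We use it in sequential form.

\begin{definition}
A Banach space $Z$ has \emph{property}~(L) if, for every $u\in Z$ and
all weakly null sequences $(v_n)_{n\in\NN}$ and $(v_n')_{n\in\NN}$ in
$Z$,
\begin{equation}
\label{e:L}
\|v_n\|-\|v_n'\|\to0\quad\Rightarrow\quad\|u+v_n\|-\|u+v_n'\|\to0.
\end{equation}
\end{definition}

\begin{theorem}
\label{t:2}
Let $\XX$ be uniformly convex and uniformly smooth. Then the following
are equivalent.
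\begin{enumerate}
\item\label{t:2i}
$\XX^*$ has property {\rm(L)}.
\item\label{t:2ii}
A bounded sequence $(x_n)_{n\in\NN}$ in $\XX$ converges weakly whenever
$(D(a,x_n))_{n\in\NN}$ converges for each of its weak sequential
cluster points $a$.
\item\label{t:2iii}
If $\varphi\in\Gamma_0(\XX)$ has a minimizer, then every $D$-proximal
sequence of $\varphi$ converges weakly to a minimizer of $\varphi$.
\item\label{t:2iv}
If $\varphi\colon\XX\to[0,+\infty[$ is sublinear and Lipschitz, then
every $D$-proximal sequence of $\varphi$ converges weakly.
\item\label{t:2v}
Let $u\in\XX^*$ be such that $\|u\|_*<1$ and, for $i\in\{0,1\}$, let
$(v_n^i)_{n\in\NN}$ be a weakly null sequence in $\XX^*$ such that
$\|u+v_n^i\|_*\to1$ and $J^{-1}(u+v_n^i)\weakly a^i$. Then $a^0=a^1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:2i}$\Rightarrow$\ref{t:2ii}:
Let $y_n\weakly a$ and $y_n'\weakly a'$ be two subsequences of
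$(x_n)_{n\in\NN}$. We must show that $a=a'$. After further extraction,
$Jy_n=u+v_n$ and $Jy_n'=u'+v_n'$, where $v_n\weakly0$, $v_n'\weakly0$,
$\|v_n\|_*\to r$, and $\|v_n'\|_*\to r'$. By symmetry, we may assume
that $r=\theta r'$ with $\theta\in[0,1]$. Taking limits along a fixed
free ultrafilter on $\NN$, define
\begin{equation}
(\forall w\in\XX^*)\quad\tau(w)=\lim q^*(w+v_n)\quad\text{and}\quad
\tau'(w)=\lim q^*(w+v_n').
\end{equation}
By \eqref{e:L}, the convex function $t\mapsto\lim q^*(w+tv_n')$ is even
and its value at $\theta$ is $\tau(w)$. Hence $\tau\leq\tau'$. Since
$D(a,y_n)$ and $D(a,y_n')$ have the same limit,
$\tau(u)-\pair{a}{u}=\tau'(u')-\pair{a}{u'}$. Therefore
\begin{equation}
\lim\big(q^*(Jy_n+u'-u)-q^*(Jy_n)-\pair{y_n}{u'-u}\big)
=\tau(u')-\tau'(u')\leq0.
\end{equation}
As $q^*$ is uniformly convex on bounded sets and
$y_n=\nabla q^*(Jy_n)$, this forces $u=u'$. In turn, the nonnegative
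function $\tau'-\tau$ vanishes at $u$. By the uniform continuity of
$\nabla q^*$ on bounded sets, $\tau$ and $\tau'$ are differentiable at
$u$, with gradients $a$ and $a'$. Thus $a=a'$.

\ref{t:2ii}$\Rightarrow$\ref{t:2iii}: Lemma~\ref{l:basic}\ref{l:bi}.

\ref{t:2iii}$\Rightarrow$\ref{t:2iv}: Such a function is minimized at
$0$.

\ref{t:2iv}$\Rightarrow$\ref{t:2v}:
Suppose that $a^0\neq a^1$. The hypotheses are unaffected by adding
strongly null sequences to $(v_n^i)_{n\in\NN}$. We may therefore assume
that every $v_n^i$ vanishes at $a^0$ and at $a^1$. Since
$t\mapsto\|u+tv_n^i\|_*$ is convex and $\|u\|_*<1$, after dropping
finitely many terms and multiplying by scalars tending to $1$, we may
also assume that $\|u+v_n^i\|_*=1$. Then
$1-\|u\|_*\leq\|v_n^i\|_*\leq2$. By uniform convexity, there is
$\eps\in\left]0,(1-\|u\|_*)/2\right[$ such that, for all $p$ and $y$ in
the closed unit ball of $\XX$,
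\begin{equation}
\label{e:uc}
\|p+y\|\geq2-4\eps\quad\Rightarrow\quad
\|p-y\|+\eps\leq\|a^0-a^1\|/3.
\end{equation}

We select recursively $w_k=v_n^i$, where $i\equiv k\pmod2$ and
$n\geq k$ is large, and we set $y_k=J^{-1}(u+w_k)$. With the notation
\eqref{e:cones}, we require that $w_k\notin\spa\{w_j\}_{j<k}$ and that
$\|y_k-y_k'\|\leq\eps$ for some $y_k'\in\XX_k$. The first requirement
can be met because $(v_n^i)_{n\in\NN}$ is weakly null and bounded away
from $0$. The second can be met because
$J^{-1}(u+v_n^i)\weakly a^i\in\XX_k$ and $\XX_k$ has finite
codimension. Note that $\|y_k\|=1$ and
$\pair{y_k}{w_k}\geq1-\|u\|_*>2\eps$, so that $\pair{y_k'}{w_k}\geq0$.

Apply Proposition~\ref{p:steer} with $x_0=y_0$, and fix $k$. Since
$Jp_k\in u+W_k$, there is $\alpha\in\RR$ such that $Jp_k$ coincides
with $u+\alpha w_k$ on $\XX_k$. If $\alpha\leq1$, then $p_k\in C_k$
gives $\pair{p_k}{Jy_k}\geq\pair{p_k}{Jp_k}\geq1-2\eps$, and hence
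$\pair{p_k+y_k}{Jy_k}\geq2-2\eps$. If $\alpha>1$, then
\begin{equation}
\pair{y_k}{Jp_k}\geq\pair{y_k'}{Jp_k}-\eps
\geq\pair{y_k'}{Jy_k}-\eps\geq1-2\eps,
\end{equation}
and hence $\pair{p_k+y_k}{Jp_k}\geq2-4\eps$. In both cases
$\|p_k+y_k\|\geq2-4\eps$, and \eqref{e:uc} yields
$\|x_{n_k}-y_k\|\leq\|a^0-a^1\|/3$. Now $y_{2k}\weakly a^0$,
$y_{2k+1}\weakly a^1$, and, by \ref{t:2iv}, $(x_n)_{n\in\NN}$ has a
weak limit. This limit is within $\|a^0-a^1\|/3$ of both $a^0$ and
$a^1$, a contradiction.

\ref{t:2v}$\Rightarrow$\ref{t:2i}:
Let $u\in\XX^*$ be a unit vector and let $(v_n^0)_{n\in\NN}$ and
$(v_n^1)_{n\in\NN}$ be weakly null sequences in $\XX^*$ whose norms
tend to $1$. By the Arzel\`a--Ascoli theorem, we may pass to a
subsequence along which the functions
$(s,t)\mapsto q^*(su+tv_n^i)$ and their gradients converge locally
uniformly on $\RR^2$. Set $\nu_i(s,t)=\lim\|su+tv_n^i\|_*$. It suffices
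to prove that $\nu_0=\nu_1$ on $]0,+\infty[^2$, since any failure of
\eqref{e:L} would contradict this identity after extraction and
normalization.

We have $\nu_i(0,t)=|t|$ and, by weak lower semicontinuity,
$\nu_i(s,t)\geq\nu_i(s,0)=|s|$. Thus $\nu_i$ is a norm, and it is of
class $C^1$ away from the origin. For $s\in[0,1[$, let $t_i(s)$ be the
unique $t>0$ such that $\nu_i(s,t)=1$. By \ref{t:2v}, applied to $su$
along a subsequence for which the weak limits exist, the number
\begin{equation}
\alpha(s)=\partial_1\nu_i\big(s,t_i(s)\big)
=\lim\big\langle J^{-1}\big(su+t_i(s)v_n^i\big),u\big\rangle\in[-1,1]
\end{equation}
does not depend on $i$. Euler's identity gives
$t_i(s)\,\partial_2\nu_i(s,t_i(s))=1-s\alpha(s)>0$. Hence, by the
implicit function theorem,
\begin{equation}
(\ln t_i)'(s)=-\frac{\alpha(s)}{1-s\alpha(s)}.
\end{equation}
Since $t_0(0)=t_1(0)=1$, we get $t_0=t_1$. Now let $s>0$ and $t>0$. If
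$\nu_i(s,t)>s$ for some $i$, then $\nu_0(s,t)=\nu_1(s,t)$ by
homogeneity. Otherwise both values equal $s$.
\end{proof}

Theorem~\ref{t:2} gives the definitive form of Proposition~\ref{p:2}.

\begin{corollary}
\label{c:mono}
Let $\XX$ be uniformly convex and uniformly smooth, and assume that
$\inf_n\gamma_n>0$. Then $\XX^*$ has property {\rm(L)} if and only if,
for every maximally monotone operator $A\colon\XX\to2^{\XX^*}$ which
has a zero, every sequence satisfying \eqref{e:res} converges weakly to
a zero of $A$.
\end{corollary}
\begin{proof}
Assume (L) and let $z$ be a zero of $A$. Since
$(Jx_n-Jx_{n+1})/\gamma_n\in Ax_{n+1}$, the identity \eqref{e:three}
and monotonicity show that $(D(z,x_n))_{n\in\NN}$ is nonincreasing and
that $D(x_{n+1},x_n)\to0$. Hence $(x_n)_{n\in\NN}$ is bounded,
$x_{n+1}-x_n\to0$, and $(Jx_n-Jx_{n+1})/\gamma_n\to0$. By maximal
monotonicity, the weak sequential cluster points of $(x_n)_{n\in\NN}$
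are zeros of $A$, and Theorem~\ref{t:2}\ref{t:2ii} applies. For the
converse, take $A=\partial\varphi$ to obtain
Theorem~\ref{t:2}\ref{t:2iii}.
\end{proof}

Our last application concerns the classical spaces.

\begin{corollary}
Let $p\in\left]1,+\infty\right[$ be different from $2$.
\begin{enumerate}
\item\label{c:i}
On each of $\ell^p$ and $L^p[0,1]$, some Lipschitz convex function with
a minimizer has a proximal sequence such that $\|x_n\|\to+\infty$.
\item\label{c:ii}
On $\ell^p$, every $D$-proximal sequence of a function in
$\Gamma_0(\ell^p)$ with a minimizer converges weakly to a minimizer.
\item\label{c:iii}
On $L^p[0,1]$, some Lipschitz sublinear function $\varphi\geq0$ has a
$D$-proximal sequence which does not converge weakly.
\end{enumerate}
\end{corollary}
\begin{proof}
Set $s=p/(p-1)$.

\ref{c:i}: Theorem~\ref{t:1}.

\ref{c:ii}: If $v_n\weakly0$ in $\ell^s$, then
$\|u+v_n\|^s-\|v_n\|^s\to\|u\|^s$ for every $u\in\ell^s$. Hence
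$\ell^s$ has property~(L) and Theorem~\ref{t:2} applies.

\ref{c:iii}: In $L^s[0,1]$, let $u$ be the constant function $1$, let
$v_n$ be the $n$th Rademacher function, and set
$v_n'=n^{1/s}1_{[0,1/n]}$ for $n\geq1$. Both sequences are normalized
and weakly null, while $\|u+v_n\|^s=2^{s-1}$ and $\|u+v_n'\|^s\to2$.
Since $s\neq2$, property~(L) fails, and so does
Theorem~\ref{t:2}\ref{t:2iv}.
\end{proof}

\begin{remark}
We close with two comments on the scope of these results.
\begin{enumerate}
\item
The obstruction in Theorem~\ref{t:1} is isometric. It is present for
every non-hilbertian equivalent norm on $\ell^2$, however smooth and
however close to the original one. Since $(\gamma_n)_{n\in\NN}$ is an
arbitrary nonsummable sequence, no choice of parameters made in advance
avoids it.
\item
The uniqueness of the weak cluster point of a Bregman monotone sequence
is imposed as a condition in the general framework of \cite{Baus03}.
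For the Bregman distance of $q$, Theorem~\ref{t:2}\ref{t:2ii} provides
it as soon as $\XX^*$ has property~(L). Theorem~\ref{t:2} does not
address other Legendre functions.
\end{enumerate}
\end{remark}

\end{document}
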